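# Single-Snapshot Spectral Estimation up to the Critical Density: Stability and Super-resolution

Claude

*Autonomous unpublished manuscript*

## Abstract

One snapshot from $N$ sensors consists of $2N$ real numbers, and a source in dimension $d$ has $d+2$ real parameters. Hence at most $2N/(d+2)$ generic sources can be identified. For $d\ge2$, MUSIC and related Hankel methods fall short of this count by a factor that grows exponentially with $d$.

This paper shows that the count is asymptotically attained, stably, in every dimension and for every shape of aperture. Up to $(1-\eta)\,2N/(d+2)$ sources with random frequencies and amplitudes are recovered with high probability, with no separation assumption. The running time and the noise amplification are quasi-polynomial in $N$. If a small fixed fraction of the Rayleigh cells may be left unresolved, then $O(N\log N)$ operations and a constant noise-to-signal ratio suffice.

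The proof rests on an Ingham-type inequality for confluent Vandermonde matrices, valid up to the critical density, and on a uniqueness theorem for well-conditioned fits.

## 1 Introduction

A basic figure of merit in compressive sensing is the number of objects recovered per measurement. For discrete dictionaries and random measurements it is well understood. In radar, sonar and channel sounding, however, the objects lie in a continuum, often of dimension two or more, and the array dictates the measurements.

Let the aperture $K\subset\mathbb R^d$ be a nonempty bounded open set whose boundary has measure zero. It may be a cube, a disc or a union of separate pieces. For a large integer $M$ put
$$\Omega=MK\cap\mathbb Z^d,\qquad N=|\Omega|=(|K|+o(1))M^d .$$
A single snapshot is the vector
$$y^\varepsilon_k=y_k+\varepsilon_k,\qquad y_k=\sum_{j=1}^s x_je^{-2\pi ik\cdot\omega_j},\qquad k\in\Omega. \tag{1}$$
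The frequencies $\omega_j\in\mathbb T^d$ and amplitudes $x_j\in\mathbb C$ are unknown. We take $1/M$ as the Rayleigh Length (RL) and call the $M^d$ cubes $(z+[0,1)^d)/M$, $z\in\{0,\dots,M-1\}^d$, the Rayleigh cells. Counting parameters suggests the critical number of sources
$$s_*=\frac{2N}{d+2}.$$

For an interval in dimension one, Liao and Fannjiang [1] showed that MUSIC is exact when $N$ is about $2s$ or larger. They proved explicit stability bounds for frequencies about 2 RL apart, and measured how the tolerable noise shrinks for closer ones.

MUSIC needs a Hankel matrix of rank $s$. On a cubic array of side $M$, a Hankel matrix built from rectangular subarrays has $P$ rows and $P'$ columns with $P^{1/d}+P'^{1/d}\le M+1$. Forward-backward averaging doubles the number of columns. So $s\le\min(P,2P')\le(M+1)^d(1+2^{-1/d})^{-d}$, which compares with $s_*$ as follows.

| $d$ | 1 | 2 | 3 | 4 | 6 |
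|---|---|---|---|---|---|
| Hankel limit on $s/N$ | 0.667 | 0.343 | 0.173 | 0.087 | 0.022 |
| $s_*/N$ | 0.667 | 0.500 | 0.400 | 0.333 | 0.250 |

The question is whether the range between the two rows can be reached in the presence of noise and without an exponential search.

### 1.1 Windowed least squares

Positions are measured in RL, so $t=M\omega$. For a distribution $v$ on $\mathbb R^d$ write $\hat v(\xi)=v(e^{-2\pi i\xi\cdot t})$ and $\|v\|_U=\|\hat v\|_{L^2(U)}$.

A *marked set* $Z=\{(t_j,\zeta_j)\}$ consists of points $t_j\in\mathbb R^d$ with phases $|\zeta_j|=1$. A *tangent vector* at $Z$ is a distribution
$$v(f)=\sum_j\big(c_jf(t_j)+\zeta_j\,u_j\cdot\nabla f(t_j)\big),\qquad v_j=(c_j,u_j)\in\mathbb C\times\mathbb R^d .$$
It describes a first-order change of sources with phases $\zeta_j$. With $|v|^2=\sum_j|v_j|^2$, put
$$\sigma(Z,U)=\min_{|v|=1}\|v\|_U .$$
This is the least singular value of a confluent Vandermonde operator.

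Fix $0<\eta<1$ and let $\alpha=(1-\eta/2)\,2|K|/(d+2)$. Proposition 1 below provides a finite union of cubes $K_0$ and a number $0<\gamma<1/2$ such that
$$K_i=K_0+[-i\gamma,i\gamma]^d\subset K\qquad(i=0,1,2,3).$$
The algorithm has one parameter, a large integer $\lambda$. It determines
$$R=\lambda^{40d^2},\qquad Q=[-R,R]^d,\qquad \Delta=R^{1-1/(3d)},\qquad \rho=e^{-\gamma R}. \tag{2}$$
Call $Z$ *well conditioned* if it has at most $\alpha(2R)^d$ points, all in $Q$, and $\sigma(Z,K_1)\ge e^{-\Delta}/2$. The empty set is included. A *well-conditioned measure* has the form $\nu=\sum_l a_l\chi_l\delta_{\tau_l}$, where the $a_l$ are real and $\{(\tau_l,\chi_l)\}$ is well conditioned.

With $n=\lfloor\gamma R\rfloor$ and $\operatorname{sinc}u=\sin(\pi u)/(\pi u)$, define the window
$$w(t)=\prod_{a=1}^d\operatorname{sinc}^n(2\gamma t^a/n),$$
where $t^a$ is the $a$-th coordinate. Its spectrum lies in $[-\gamma,\gamma]^d$. For each cell $z$ put
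$$F_z[y](\xi)=M^{-d}\sum_{k\in\Omega}y_k\,e^{2\pi ik\cdot z/M}\,\hat w(\xi-k/M). \tag{3}$$
Let $\mu=\sum_j\sum_{q\in\mathbb Z^d}x_j\delta_{M(\omega_j+q)}$. Since $K_3\subset K$, Poisson summation shows that $F_z[y]$ agrees on $K_2$ with the Fourier transform of $w(t)\mu(t+z)$.

> **Windowed least squares**
>
> **Input:** $y^\varepsilon$, $\lambda$.
>
> 1. List the well-conditioned measures whose parameters $\tau_l$, $\chi_l$ and $a_l\in[-1,1]$ lie on fixed grids of mesh about $\rho^2$.
> 2. For each cell $z$, find a listed $\nu$ minimizing $\|\hat\nu-F_z[y^\varepsilon]\|_{L^2(K_2)}$.
> 3. Keep the atoms of $\nu$ with $\tau_l\in[0,1)^d$ and $|a_l|\ge\rho^{1/6}$.
>
> **Output:** $\hat\omega=(z+\tau_l)/M$ and $\hat x=a_l\chi_l/w(\tau_l)$ for all kept atoms.

The number $s$ is not an input. Operations are counted in real arithmetic with elementary functions.

### 1.2 Contribution of the present work

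Assume that each $\omega_j$ is uniform on $\mathbb T^d$, the phase of $x_j$ is uniform, and $|x_j|$ has a density at most $B$ on $[0,1]$. All these variables are independent. The noise is arbitrary and may depend on the sources.

Constants $c,C>0$ depend only on $K,\eta,B$. The parameters $M$ and $\lambda$ are assumed to exceed such a constant, and $o(\cdot)$ in the proofs refers to $\lambda\to\infty$.

**Theorem 1.**

(a) *Let $s\le(1-\eta)s_*$ and $E=\exp(\log^CN)$. With probability at least $1-1/N$, the following holds for all noise with $\|\varepsilon\|_2\le1/E$ and all integers $b\ge1$. Windowed least squares, followed by $b$ simplified Newton steps, takes at most $bE$ operations and returns exactly $s$ sources. After relabeling,*
$$M\operatorname{dist}(\hat\omega_j,\omega_j)+|\hat x_j-x_j|\le E\|\varepsilon\|_2+2^{-b},\qquad j=1,\dots,s .$$

(b) *If $s>s_*$, then almost surely a continuum of different signals with $s$ sources have the same noiseless data.*

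Call a cell *$\delta$-resolved* if its true and estimated sources are in bijection, with frequency errors at most $\delta$ RL and amplitude errors at most $\delta$.

**Theorem 2.** *Let $s\le(1-\eta)s_*$, $0<\delta\le1/3$, $M\ge\log^C(1/\delta)$ and $E=\exp(\log^C(1/\delta))$. For a suitable $\lambda$, windowed least squares takes at most $E\,N\log N$ operations. With probability at least $1-\delta$, for all noise with $\|\varepsilon\|_2\le N/E$, all but at most $\delta M^d$ cells are $\delta$-resolved.*

**Remark 1.** If $s$ is proportional to $N$, then $\mathbb E\|y\|_2^2$ is of order $N^2$. Theorem 2 therefore tolerates a noise-to-signal ratio independent of $N$. Letting $\delta$ tend to zero slowly, one resolves a fraction $1-o(1)$ of the cells in time $N^{1+o(1)}$.

**Remark 2.** For $d\ge2$ some genericity is necessary. A comb of $CM$ equal, equally spaced sources along a coordinate axis has the same data as its translates along that axis. It has only $O(N^{1/d})$ sources.

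### 1.3 Comparison with other works

The closest earlier work concerns multidimensional harmonic retrieval. Jiang, Sidiropoulos and ten Berge [2] proved almost sure identifiability of about $2^{-d}N$ sources. Liu and Liu [3] used forward-backward averaging to reach about $0.34N$ in the plane. In dimension one the value $2N/3$ goes back to Wax and Ziskind [4].

For rectangular arrays, generic uniqueness from *exact* data close to $s_*$ can be deduced from results on secant varieties [5, 6]. These results give no quantitative stability and no efficient algorithm. We know of no earlier subexponential algorithm that provably exceeds the Hankel limit by a constant factor.

Stability theory has mostly treated separated frequencies [1, 7, 8, 9], with optimal error scaling in several dimensions obtained by Fannjiang and Li [10]. Following Donoho [11], sharp super-resolution rates are known for clusters in dimension one [12, 13, 14], and Diab and Batenkov [15] study higher dimensions. These works quantify the effect of the minimum separation and do not approach $s_*$ for $d\ge2$. Sparse Fourier algorithms such as [16] need no separation, but they choose their own samples and approximate the signal without resolving its frequencies.

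Several ingredients come from elsewhere. The argument of Lemma 2 is the stationarity argument of Ådlandsvik [17] and of Taveira Blomenhofer and Casarotti [18], adapted to a torus action. Bounding a determinant from one good parameter value by Cartan's estimate is standard in localization theory [19]. The reduction to rays is due to Brudnyi and Ganzburg [20]. Windowing a snapshot into local problems appears, for example, in [21].

Section 2 states the conditioning estimates, Section 3 the uniqueness theorem, and Section 4 their consequence for one cell. Section 5 concludes. The proofs are in the appendices.

## 2 Confluent Vandermonde matrices up to the critical density

Ingham inequalities bound a Vandermonde matrix from below under a gap condition. We first need one configuration of nearly critical density for which such a bound holds with derivatives included.

**Proposition 1.** *There are a finite union of closed cubes $K_0\subset K$ and a periodic marked set of density greater than $\alpha$, all of whose finite subsets $Z$ satisfy $\sigma(Z,K_0)\ge c$.*

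For the actual sources, a density condition replaces the gap condition.

**Condition (D).** Divide $Q$ into cubes of side $\ell=\lambda^2$. Each of $m$ sources is assigned to a cube, with at most $\alpha\ell^d$ sources per cube. Source $j$ has position $t_j$ and amplitude $x_j=|x_j|\zeta_j$, where $\zeta_j=e^{2\pi i\varphi_j}$. The pair $(t_j,\varphi_j)$ is uniform on a box with all sides at least $e^{-\lambda}$, contained in the product of its cube with $[0,1]$. The modulus $|x_j|$ has density at most $e^\lambda$ on $[0,1]$. All pairs and moduli are independent.

Thus (D) covers any configuration obeying the density bound, after a random perturbation of size $e^{-\lambda}$.

**Theorem 3.** *Under (D), with probability at least $1-2e^{-\lambda}$, the set $Z=\{(t_j,\zeta_j)\}$ satisfies $\sigma(Z,K_1)\ge e^{-\Delta}$.*

**Remark 3.** The essential point is that $\Delta=o(R)$. The window leaks about $e^{-cR}$ from outside $Q$, so a lower bound $e^{-CR}$ would be useless.

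For a trigonometric polynomial $g$, let $\|g\|_A$ be the sum of the moduli of its coefficients. The next lemma isolates one source from any $k-1$ others at a cost exponential in $k^{1/d}$ only.

**Lemma 1.** *Under (D), the following holds with probability at least $1-e^{-\lambda}$. The $t_j$ are at least $e^{-3\lambda}$ apart. For every $S\subset\{1,\dots,m\}$ and $i\in S$, there is a real trigonometric polynomial $g$ with frequencies of size at most $C|S|^{1/d}/R$ such that*
$$g(t_j)=\delta_{ij},\quad\nabla g(t_j)=0\quad(j\in S),\qquad\|g\|_A\le\exp(C\lambda|S|^{1/d}).$$

## 3 Perturbation of the windowed fit

Theorem 3 concerns only small changes of the sources. The next theorem excludes distant alternatives. Put $\mu_w=\sum_{j=1}^mw(t_j)x_j\delta_{t_j}$.

**Theorem 4.** *Under (D), the following holds with probability at least $1-2e^{-\lambda}$. For every well-conditioned measure $\nu=\sum_la_l\chi_l\delta_{\tau_l}$ with $\|\nu-\mu_w\|_{K_2}\le\rho$, there is a partial matching between the atoms of $\nu$ and those of $\mu_w$ such that*
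$$|a_l\chi_l-w(t_j)x_j|+|a_l|\,|\tau_l-t_j|\le\rho^{1/3}$$
*for matched pairs. Every unmatched atom of either measure has modulus at most $\rho^{1/3}$.*

**Remark 4.** The fit is not required to have as few atoms as the truth. Its conditioning, which the algorithm can check, is enough.

## 4 Super-resolution effect of windowed least squares

We return to the random model of Section 1.2.

**Proposition 2.** *Let $s\le(1-\eta)s_*$ and $M>2R$. For each cell $z$ there is an event $\mathcal G_z$, depending only on the sources, of probability at least $1-Ce^{-\lambda}$. On $\mathcal G_z$, the cell is $C\rho^{1/6}$-resolved whenever $\|F_z[\varepsilon]\|_{L^2(K_2)}\le\rho^{3/2}$.*

These bounds do not involve $N$. Theorem 2 follows by taking $\lambda$ of order $\log(1/\delta)$, and Theorem 1(a) by taking it of order $\log N$.

**Remark 5.** When $s$ is proportional to $N$, a positive fraction of the sources have a neighbor within any fixed fraction of 1 RL. The closest pair is typically about $N^{-1/d}$ RL apart. Theorem 1 resolves all of these clusters.

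## 5 Conclusion and extension

For random sources, the number recoverable from one snapshot is asymptotically $2N/(d+2)$, whatever the aperture. The Hankel limit can be exceeded both stably and efficiently.

Two limitations remain. Recovery of *every* source is proved with quasi-polynomial time and noise amplification, and we do not know whether both can be made polynomial. Also, the local search has very large constants, so the algorithm is not practical and no experiments are reported. Natural extensions, not treated here, are positive amplitudes and several snapshots.

## Appendix A. Proof of Proposition 1

**Lemma 2.** *Let $\Gamma\subset\mathbb Z^d$ be finite, with at most $h$ points on any affine hyperplane. Suppose $(d+2)(p+d)<2(|\Gamma|-h)$. Then there are $\omega_j\in\mathbb T^d$ and $|\zeta_j|=1$, $1\le j\le p$, for which the real-linear map*
$$(c_j,u_j)_{j\le p}\mapsto\Big(\sum_j(c_j-2\pi i\zeta_j\,k\cdot u_j)e^{-2\pi ik\cdot\omega_j}\Big)_{k\in\Gamma}$$
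*is injective.*

*Proof.* The group $G=\mathbb T^d\times S^1$ acts on $\mathbb C^\Gamma$ by multiplying coordinate $k$ by $\zeta e^{-2\pi ik\cdot\omega}$. Let $V$ be the real space of vectors $(c-2\pi ik\cdot u)_k$. A nonzero pair $(c,u)$ gives a vector with at most $h$ zero entries. In particular $\dim V=d+2$.

Take independent uniform $g_1,g_2,\ldots\in G$ and put $L_j=g_1V+\dots+g_jV$. The rank of a real-analytic matrix on a connected manifold is constant almost everywhere. Hence $\dim(L_j\cap V)$ almost surely equals a number $a_j$, and $0=a_0\le a_1\le\dots\le d+2$. If $a_{p-1}=0$, then by invariance $L_j\cap g_{j+1}V=0$ almost surely for all $j<p$, which proves the lemma.

Otherwise $a_j=a_{j+1}>0$ for some $j\le p+d$. Then almost surely
$$L_j\cap V=L_{j+1}\cap V=(g_2V+\dots+g_{j+1}V)\cap V .$$
Shifting the indices $j$ times shows that $L_j\cap V$ almost surely equals an independent copy of itself. It is therefore a fixed nonzero subspace $V_0$.

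Let $W\supset V_0$ be the real space of vectors that lie in $L_j$ almost surely. It is $G$-invariant. Invariance under $S^1$ makes it a complex subspace, and invariance under $\mathbb T^d$ makes it a coordinate subspace. Since it contains a nonzero vector of $V$,
$$2(|\Gamma|-h)\le\dim_{\mathbb R}W\le(d+2)j ,$$
contrary to the hypothesis. ∎

For a large integer $\Lambda$, let $\Gamma$ consist of those $k$ for which $\Lambda^{-1}(k+[-\frac12,\frac12]^d)\subset K$. Let $K_0$ be the union of these cubes. As $\Lambda\to\infty$ we have $|\Gamma|\sim|K|\Lambda^d$ and $h=O(\Lambda^{d-1})$. Fix $\Lambda$ so large that Lemma 2 applies with $p=\lfloor\alpha\Lambda^d\rfloor+1$. The periodic set consists of the points $t_{jq}=\Lambda(\omega_j+q)$, $q\in\mathbb Z^d$, with marks $\zeta_j$.

For a finitely supported tangent vector $v$ with coefficients $(c_{jq},u_{jq})$, Lemma 2 gives
$$\sum_j\Big(\Big|\sum_qc_{jq}\Big|^2+\Big|\sum_qu_{jq}\Big|^2\Big)\le C\sum_{k\in\Gamma}|\hat v(k/\Lambda)|^2. \tag{4}$$
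If $g$ is a smooth *real* function, then $gv$ is again a tangent vector. Its coefficients at a marked point $(t,\zeta)$ are
$$\big(g(t)c+\zeta\,u\cdot\nabla g(t),\ g(t)u\big). \tag{5}$$
Put
$$C_j(\xi)=\sum_qc_{jq}e^{-2\pi i\xi\cdot t_{jq}},\qquad U_j(\xi)=\sum_qu_{jq}e^{-2\pi i\xi\cdot t_{jq}}.$$
Apply (4) to $\cos(2\pi\xi\cdot t)v$ and to $\sin(2\pi\xi\cdot t)v$. By (5), this bounds $U_j$ and $C_j-2\pi i\zeta_j\,\xi\cdot U_j$. So for $\xi\in\Lambda^{-1}[-\frac12,\frac12]^d$,
$$\sum_j\big(|C_j(\xi)|^2+|U_j(\xi)|^2\big)\le C\sum_{k\in\Gamma}\sum_\pm|\hat v(k/\Lambda\pm\xi)|^2 .$$
Integrating over this cube and using Parseval's identity gives $|v|^2\le C\|v\|_{K_0}^2$. ∎

## Appendix B. Proofs of Lemma 1 and Theorem 3

We use Cartan's estimate [22, Lecture 11] in the following form. Let $f$ be entire, $D\ge1$, and $|f(\tau)|\le e^D|f(0)|$ for $|\tau|\le6$. Then for $0<\vartheta\le1/2$,
$$|f(\tau)|\ge\vartheta^{CD}|f(0)|\quad\text{for }\tau\in[0,1]\text{ outside a set of measure at most }\vartheta. \tag{6}$$

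Now let $f$ be entire on $\mathbb C^p$, let $\mathcal B\subset\mathbb R^p$ be a box, and let $z^*\in\mathcal B$. Suppose $|f(z^*+\tau(z-z^*))|\le e^D|f(z^*)|$ for all $z\in\mathcal B$ and $|\tau|\le6$. Then
$$|f|\ge\vartheta^{CD}|f(z^*)|\quad\text{on all but a fraction }p\vartheta\text{ of }\mathcal B. \tag{7}$$
Indeed, on each ray from $z^*$, the normalized radial coordinate of a uniform point has density $p\tau^{p-1}\le p$, and (6) applies to that ray.

We also use the following consequence of the triangle inequality. If the trigonometric polynomial $g$ has frequencies in $[-\gamma,\gamma]^d$, then
$$\|gv\|_{K_i}\le\|g\|_A\|v\|_{K_{i+1}},\qquad|g|+|\nabla g|\le C\|g\|_A. \tag{8}$$
Throughout, $m\le CR^d$ is polynomial in $\lambda$.

### B.1 Proof of Lemma 1

Each $t_j$ has density at most $e^{d\lambda}$. So the separation fails with probability at most $Cm^2e^{-2\lambda}\le e^{-\lambda}/2$.

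**Step 1.** Fix a set $T$ of $k$ indices and put $D=\lceil k^{1/d}\rceil$. Let $\mathcal P$ be the space of real trigonometric polynomials of period $4R$ and degree at most $D$ in each variable, with the normalized $L^2$ norm. Its dimension exceeds $k$. Evaluation at $t_j$ is represented by a vector $e_j\in\mathcal P$ of norm $\kappa=(2D+1)^{d/2}$.

For a unit vector $P\in\mathcal P$, apply (7) on a period cube, with $z^*$ a maximum point of $|P|$. With $\beta=e^{-C\lambda D}$ and $C$ large, this gives
$$\mathbb P\big(|P(t_j)|\le\beta\big)\le e^{-4\lambda}.$$
Reveal the points of $T$ in order, each time choosing $P$ orthogonal to the preceding vectors $e_j$. The new vector lies within $\beta$ of their span with conditional probability at most $e^{-4\lambda}$. This happens at least $k/2$ times with probability at most $2^ke^{-2\lambda k}$. The sum over all $T$ is at most $\sum_{k\ge1}(2me^{-2\lambda})^k\le e^{-\lambda}/2$.

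Outside this event, every $T$ contains $k'\ge k/2$ indices whose vectors span a parallelepiped of volume at least $\beta^{k'}$.

**Step 2.** From these $k'$ vectors, repeatedly delete one whose distance from the span of the remaining others is less than $\beta^2/\kappa$. If $q=\lceil k'/2\rceil$ deletions were possible, the original volume would be less than $(\beta^2/\kappa)^q\kappa^{k'-q}\le\beta^{k'}$, a contradiction. So the process stops at a set $T'$ with $|T'|\ge k/4$. The dual basis gives $L_j\in\mathcal P$ with
$$L_j(t_{j'})=\delta_{jj'}\quad(j,j'\in T'),\qquad\|L_j\|_A\le\kappa^2/\beta^2 .$$

**Step 3.** Define
$$h_i(t)=\sum_{a=1}^d\sin^2\frac{\pi(t^a-t_i^a)}{4R}.\quad\text{Then }h_i(t_i)=0\text{ and }h_i(t)\ge\frac{|t-t_i|^2}{4R^2}\text{ on }Q. \tag{9}$$
If $i\notin T$, the polynomial $1-h_i\sum_{j\in T'}L_j/h_i(t_j)$ equals $1$ at $t_i$ and vanishes on $T'$. Its degree is at most $D+1$ and its $A$-norm is at most $e^{C\lambda D}$.

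Start with $T=S\setminus\{i\}$, replace $T$ by $T\setminus T'$, and repeat until $T$ is empty. The sizes decrease geometrically. So the product $g_0$ of the resulting polynomials has degree at most $C|S|^{1/d}$ and $A$-norm at most $\exp(C\lambda|S|^{1/d})$. Take $g=3g_0^2-2g_0^3$. ∎

### B.2 Proof of Theorem 3

Let $H$ be the real symmetric matrix, of order $(d+2)m$, of the quadratic form $\|v\|_{K_0}^2$ on tangent vectors at $Z$.

**Step 1.** We show that with probability at least $1-e^{-\lambda}$,
$$\det H\ge\exp(-CR^d\lambda^4). \tag{10}$$
As a function of $z=(t_j,\varphi_j)_{j\le m}$, each entry of $H$ is an integral over $K_0$ of sines and cosines of linear forms in at most $2d+2$ coordinates. Hence $f=\det H$ is entire, and
$$|f(z)|\le\big(Cm\,e^{C\|\operatorname{Im}z\|_\infty}\big)^{(d+2)m}.$$

Each cube of side $\ell$ contains at least $\alpha\ell^d$ points of the periodic set in Proposition 1. Assign to the sources distinct such points in their own cubes, together with their marks. This gives a point $z^0$ with $f(z^0)\ge c^m$.

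Under (D), $z$ is uniform on a box $\mathcal B$ lying within sup-distance $\ell$ of $z^0$. The segment from $z^0$ to the center of $\mathcal B$ has a fraction at least $e^{-\lambda}/(2\ell)$ inside $\mathcal B$. Apply (6) to it with $D=Cm\lambda^2$ and $\vartheta=e^{-2\lambda}$. This yields $z^*\in\mathcal B$ with $f(z^*)\ge\exp(-Cm\lambda^3)$. Now (7), with $D=Cm\lambda^3$ and the same $\vartheta$, gives (10).

**Step 2.** Assume (10) and the conclusion of Lemma 1. Suppose that $|v|=1$ and $\|v\|_{K_1}<e^{-\Delta}$. Put
$$S=\{j:|v_j|\ge e^{-\Delta/2}\},\qquad k=\lceil R^{d-1/2}\rceil .$$
By (2), $\lambda k^{1/d}=o(\Delta)$. So for sets of size at most $k$, the polynomials of Lemma 1 have frequencies in $[-\gamma,\gamma]^d$ and $A$-norm $e^{o(\Delta)}$.

*Case 1: $|S|\le k$.* Choose $i$ with $|v_i|\ge m^{-1/2}$, and let $g$ isolate $i$ in $S$. By (5), $gv$ consists of the $i$-th term of $v$ and terms outside $S$ of total size at most $e^{-\Delta/2+o(\Delta)}$. A single term has $K_0$-norm at least $c|v_i|$. Thus (8) gives $cm^{-1/2}\le e^{-\Delta/2+o(\Delta)}$, which is false.

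*Case 2: $|S|>k$.* Choose $S'\subset S$ of size $k$, and let $g_i$ isolate $i$ in $S'$. For $a\in\mathbb R^{S'}$, the tangent vector $v^a=(\sum_ia_ig_i)v$ has coefficient $a_iv_i$ at each $i\in S'$. Therefore
$$|v^a|\ge e^{-\Delta/2}|a|,\qquad\|v^a\|_{K_0}\le e^{-\Delta+o(\Delta)}|a| .$$
By the min-max principle, $H$ has $k$ eigenvalues at most $e^{-\Delta/2}$. The others are at most $Cm$. Hence
$$\log\det H\le-k\Delta/2+CR^d\log R\le-cR^{d+1/6}.$$
This contradicts (10), because $\lambda^4\le R^{1/10}$. ∎

## Appendix C. Proof of Theorem 4

Put $r=e^{-2\Delta}$ and $k=\lceil R^{d-1/(4d)}\rceil$. Given a well-conditioned set $\{(\tau_l,\chi_l)\}$, a *paired measure* is an expression
$$\psi=\sum_l\big(a_l\chi_l\delta_{\tau_l}-b_l\delta_{\tau_l'}\big),\qquad a_l\in\mathbb R,\quad b_l\in\mathbb C,\quad\tau'_l\in Q,\quad|\tau_l'-\tau_l|\le r .$$
Its size is
$$[\psi]=\sum_l\big(|a_l\chi_l-b_l|+|a_l||\tau_l-\tau_l'|\big).$$
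Multiplication by a real function preserves this class. For smooth $f$,
$$\psi(f)=\sum_l\Big((a_l\chi_l-b_l)f(\tau'_l)+a_l\chi_l\big(f(\tau_l)-f(\tau'_l)\big)\Big). \tag{11}$$

**Lemma 3.** *Every paired measure satisfies $[\psi]\le e^{2\Delta}\|\psi\|_{K_1}$.*

*Proof.* Let $v$ be the tangent vector with $c_l=a_l\chi_l-b_l$ and $u_l=a_l(\tau_l-\tau_l')$. Taylor's formula in (11) gives $\|\psi-v\|_{K_1}\le Cr[\psi]$. On the other hand,
$$\|v\|_{K_1}\ge e^{-\Delta}|v|/2\ge cR^{-d/2}e^{-\Delta}[\psi].$$
Subtracting gives the claim. ∎

**Lemma 4.** *Assume the conclusion of Lemma 1. Let $\psi$ be a paired measure and $|S|\le k$. Suppose each $t_i$, $i\in S$, is at distance at least $r/2$ from all segments $[\tau_l,\tau'_l]$. Then for any complex numbers $c_j$,*
$$\max_{i\in S}|c_i|\le e^{o(R)}\Big\|\psi+\sum_{j\in S}c_j\delta_{t_j}\Big\|_{K_2}.$$

*Proof.* Denote the measure on the right by $\phi$. Let $g$ isolate $i$ in $S$, and take $h_i$ from (9). Since $\lambda k^{1/d}=o(R)$, both $g$ and $h_ig$ have frequencies in $[-\gamma,\gamma]^d$ and $A$-norm $e^{o(R)}$.

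The measure $h_ig\phi=h_ig\psi$ is paired. Lemma 3 and (8) give $[h_ig\psi]\le e^{o(R)}\|\phi\|_{K_2}$.

Apply (11) to $h_ig\psi$ with $f(t)=e^{-2\pi i\xi\cdot t}/h_i(t)$, where $\xi\in K_1$. By (9), $|f|+|\nabla f|\le C(R/r)^4=e^{o(R)}$ on the segments. Hence $\|g\psi\|_{K_1}\le e^{o(R)}\|\phi\|_{K_2}$. The claim follows from (8) and the identity $c_i\delta_{t_i}=g\phi-g\psi$. ∎

To prove Theorem 4, condition on positions and phases for which the conclusion of Lemma 1 holds. Only the moduli remain random. Call $\nu$ a *fit* if it is well conditioned and $\|\nu-\mu_w\|_{K_2}\le\rho$. Put
$$J=\{j:|w(t_j)|\ge\rho^{1/2}\}.$$
Say that $\nu$ *misses* $j$ if $|t_j-\tau_l|>r$ for all $l$.

**Step 1. With probability at least $1-e^{-\lambda}$, no fit misses $k$ indices of $J$.**

Partition $Q$ into $e^{O(\Delta)}$ cubes of diameter at most $r/4$. The *type* of $\nu$ is the list of the cubes containing $\tau_1,\tau_2,\dots$. There are at most $\exp(CR^d\Delta)$ types.

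Fix a type, a set $S\subset J$ of size $k$, and the moduli outside $S$. Suppose two choices $x,x'$ of the amplitudes on $S$ admit fits $\nu,\nu'$ of this type that miss all of $S$. Then $\nu-\nu'$ is a paired measure. Its segments have length at most $r/4$, so they are at distance at least $r/2$ from the points of $S$. Moreover,
$$\Big\|\nu-\nu'-\sum_{j\in S}w(t_j)(x_j-x'_j)\delta_{t_j}\Big\|_{K_2}\le2\rho .$$
Lemma 4 gives $|x_j-x_j'|\le\rho^{1/2}e^{o(R)}\le\rho^{1/3}$ for $j\in S$.

Thus the moduli on $S$ that admit such a fit lie in a cube of side $\rho^{1/3}$. This cube has probability at most $(e^\lambda\rho^{1/3})^k$. Summing over types and sets $S$ gives
$$2^m\exp\big(CR^{d+1-1/(3d)}-cR^{d+1-1/(4d)}\big)\le e^{-\lambda}.$$

**Step 2. A fit that misses fewer than $k$ indices of $J$ is accurate.**

Let $S\subset J$ be the set of missed indices. Match each $j\in J\setminus S$ to an $l$ with $|t_j-\tau_l|\le r$. Different $j$ receive different $l$, since $e^{-3\lambda}>2r$.

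For matched $l$ put $\tau'_l=t_j$ and $b_l=w(t_j)x_j$. For the other $l$ put $\tau_l'=\tau_l$ and $b_l=0$. This defines a paired measure $\psi$ with
$$\nu-\mu_w=\psi-\sum_{j\in S}w(t_j)x_j\delta_{t_j}-\sum_{j\notin J}w(t_j)x_j\delta_{t_j}.$$
The last sum has total mass at most $m\rho^{1/2}$. The points of $S$ are farther than $r$ from each unmatched $\tau_l$, and at least $e^{-3\lambda}-r$ from each matched segment.

Lemma 4 now gives $|w(t_j)x_j|\le\rho^{1/2}e^{o(R)}$ for $j\in S$. Consequently $\|\psi\|_{K_1}\le\rho^{1/2}e^{o(R)}$, and Lemma 3 gives $[\psi]\le\rho^{1/3}$. These bounds imply all the assertions of the theorem. ∎

## Appendix D. Proofs of Proposition 2 and Theorems 1 and 2

### D.1 Proof of Proposition 2

Translate so that $z=0$. Since $M>2R$, each source has at most one periodic copy in $Q$. Let $\mathcal G_0$ be the intersection of the following three events.

**(i)** Every cube of side $\ell$ in the partition of $Q$ contains at most $\alpha\ell^d$ sources, and the conclusions of Theorems 3 and 4 hold for the sources in $Q$.

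For large $M$ we have $s/M^d\le(1-\eta/4)\alpha$. By Chernoff's bound, the counts fail with probability at most $CR^de^{-c\ell^d}\le e^{-\lambda}$. Conditionally on an admissible assignment of the sources to these cubes or to the complement of $Q$, condition (D) holds. So (i) fails with probability at most $5e^{-\lambda}$.

**(ii)** The sum of $|w|+|\nabla w|$ over the atoms of $\mu$ outside $Q$ is at most $\rho^{3/2}$.

For $|u|\ge R$ we have $|\operatorname{sinc}(2\gamma u/n)|\le R/(6|u|)$. The expectation of the sum is therefore at most $CR^d6^{-n}\le\rho^{7/4}$. By Markov's inequality, (ii) fails with probability at most $e^{-\lambda}$.

**(iii)** No source is within $e^{-\lambda}$ of the boundary of $[0,1)^d$, and every source in this cell has $|x_j|\ge e^{-\lambda}$.

This fails with probability at most $Ce^{-\lambda}$.

Assume $\mathcal G_0$ and the bound on the noise. By (3) and (ii),
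$$\|F_0[y^\varepsilon]-\hat\mu_w\|_{L^2(K_2)}\le C\rho^{3/2}.$$
Rounding the parameters of $\mu_w$ to the grids changes both $\hat\mu_w$ on $K_2$ and $\sigma(Z,K_1)$ by at most $Cm\rho^2$. By Theorem 3 the rounded measure is on the list. Hence the minimizer satisfies $\|\nu-\mu_w\|_{K_2}\le C\rho^{3/2}\le\rho$, and Theorem 4 applies.

A kept atom has $|a_l|\ge\rho^{1/6}$, so it is matched to a source within distance $\rho^{1/6}$. By (iii), that source lies in the cell.

Conversely, $w\ge1/2$ on the cell. So each source in it has windowed modulus at least $e^{-\lambda}/2$. It is therefore matched, and its partner is kept. Finally, $|\nabla w|\le C$ gives $|\hat x-x_j|\le C\rho^{1/6}$. ∎

### D.2 Proof of Theorem 2

For fixed $\xi$, the indices $k$ contributing to (3) are distinct modulo $M$, because $\gamma<1/2$. Parseval's identity gives, for every $a\in\mathbb C^\Omega$,
$$\sum_z\|F_z[a]\|_{L^2(\mathbb R^d)}^2=M^{-d}\|w\|_{L^2}^2\|a\|_2^2\le CR^dM^{-d}\|a\|_2^2. \tag{12}$$

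Take $\lambda=\lceil C_1\log(1/\delta)\rceil$ with $C_1$ large. Each $\mathcal G_z$ fails with probability at most $\delta^2/2$. By Markov's inequality, with probability at least $1-\delta$, at most $\delta M^d/2$ of these events fail.

If $\|\varepsilon\|_2\le\rho^2N$, then by (12) at most $CR^d\rho M^d\le\delta M^d/2$ cells violate the noise hypothesis of Proposition 2. All remaining cells are $\delta$-resolved.

It remains to count operations. There are $\exp(O(R^{d+1}))$ grid measures, and the conditioning of each is tested on an explicit Gram matrix. To compare their residuals, it suffices to know the numbers
$$\int_{K_2}F_z[y^\varepsilon](\xi)\,e^{2\pi i\xi\cdot\tau}\,d\xi$$
for the $e^{O(R)}$ grid points $\tau$. For each $\tau$, one fast Fourier transform of weighted data gives these numbers for all $z$. The weights are elementary integrals of a spline times an exponential over boxes.

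The total cost is $\exp(CR^{d+1})N\log N$. Since $R$ is polynomial in $\log(1/\delta)$, the theorem follows. ∎

### D.3 Proof of Theorem 1

Let $\Psi$ be the map from the parameters $\theta=(x_j,t_j)_{j\le s}$ to the data $y$, and let $\theta^*$ be the true parameter.

**(a)** Take $\lambda=\lceil3\log N\rceil$. With probability at least $1-1/N$, all the events $\mathcal G_z$ hold. If $\|\varepsilon\|_2\le\rho^2$, then (12) and Proposition 2 show that every cell is resolved. So the output $\theta^0$ has exactly $s$ sources, and $|\theta^0-\theta^*|\le CN\rho^{1/6}$ after relabeling.

We claim that
$$\sigma_{\min}(D\Psi(\theta^*))\ge e^{-2\Delta}. \tag{13}$$
We have $D\Psi(\theta^*)\dot\theta=(\hat v(k/M))_{k\in\Omega}$, where $v$ is the tangent vector with $c_j=\dot x_j$ and $u_j=|x_j|\dot t_j$. Normalize so that $\max_j|v_j|=1$, and translate so that the maximum occurs in the cell $z=0$. Extend $v$ periodically and multiply it by $w$.

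By (5), the part of $wv$ in $Q$ has coefficient norm at least $c$. By (i), its $K_1$-norm is at least $ce^{-\Delta}$. By (ii), the part outside $Q$ has $K_1$-norm at most $C\rho^{3/2}$. Poisson summation identifies $\widehat{wv}$ on $K_1$ with $F_0[D\Psi(\theta^*)\dot\theta]$. So (12) gives
$$\|D\Psi(\theta^*)\dot\theta\|_2\ge cR^{-d/2}e^{-\Delta}.$$
By (iii), $|\dot\theta|\le\sqrt s\,e^\lambda=e^{o(\Delta)}$. This proves (13).

The ball $|\theta-\theta^*|\le e^{-3\Delta}$ contains $\theta^0$. On it the second derivative of $\Psi$ is bounded by $N^C=e^{o(\Delta)}$. Hence the real pseudoinverse $D\Psi(\theta^0)^\dagger$ has norm at most $2e^{2\Delta}$. On this ball, the simplified Newton step
$$\theta^+=\theta-D\Psi(\theta^0)^\dagger\big(\Psi(\theta)-y^\varepsilon\big)$$
satisfies
$$|\theta^+-\theta^*|\le2e^{2\Delta}\big(N^Ce^{-3\Delta}|\theta-\theta^*|+\|\varepsilon\|_2\big)\le\tfrac12|\theta-\theta^*|+2e^{2\Delta}\|\varepsilon\|_2 .$$
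The iterates stay in the ball. After $b$ steps the error is at most $2^{-b}e^{-3\Delta}+4e^{2\Delta}\|\varepsilon\|_2$. Each step takes $N^{O(1)}$ operations and $R$ is polynomial in $\log N$, so (a) follows.

**(b)** The map $\Psi$ is real analytic, from a connected manifold of dimension $(d+2)s>2N$ to $\mathbb R^{2N}$. Its derivative has constant rank on an open set of full measure. By the constant rank theorem, the fiber through any point of this set is locally a manifold of positive dimension.

Almost surely $\theta^*$ lies in this set, its frequencies are distinct, and its amplitudes are nonzero. Nearby points of the fiber then represent different signals. ∎
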